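\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\nil}{\varnothing}
\newcommand{\Ft}{\calF^{(t)}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[The girth alternative for $\Out(F_n)$]{The girth alternative for $\Out(F_n)$ \\ and the finite index problem}
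\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finitely generated subgroup of $\Out(F_n)$ is virtually abelian or has infinite girth, and we obtain the corresponding alternative for automorphism groups of right-angled Artin groups and of toral relatively hyperbolic groups. These results come from one criterion: a finitely generated group has infinite girth if it commensurates a subgroup that acts non-elementarily on a hyperbolic space or has a linear image that is not virtually solvable. In general, however, infinite girth does not pass to finite extensions. We construct a torsion-free group of finite girth with a non-cyclic subgroup of index two and infinite girth, which settles a problem of Akhmedov and Nakamura. We also prove the Margulis--So\u{\i}fer alternative for finitely generated subgroups of $\Out(F_n)$.
\end{abstract}

\maketitle

\section{Introduction}
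\label{Introduction}

Let $F_n$ be the free group of rank $n$, and let $\Out(F_n)$ be its group of outer automorphisms. Much of the theory of $\Out(F_n)$ is guided by a comparison with linear groups and mapping class groups. All three families satisfy the \emph{Tits alternative}; see \cite{Tits}, \cite{Ivanov} for the first two.

\begin{thm}[\cite{BFH}] \label{tits}
A subgroup of $\Out(F_n)$ that contains no non-abelian free subgroup is virtually abelian.
\end{thm}

For linear groups and mapping class groups, the dichotomy has two well-known refinements. The first, due to Margulis and So\u{\i}fer \cite{MS} and to Ivanov \cite{Ivanov}, produces a maximal subgroup of infinite index in every finitely generated subgroup that is not virtually solvable. The second concerns the \emph{girth} of a finitely generated group, which Schleimer \cite{Schleimer} defined as the supremum of the girths of its Cayley graphs.

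\begin{thm}[\cite{Akhmedov}, \cite{Nakamura}] \label{known}
A finitely generated group that is linear, or that embeds in the mapping class group of a compact orientable surface, is virtually solvable or has infinite girth.
\end{thm}

This \emph{girth alternative} is not a formal consequence of the Tits alternative, since there are groups of finite girth with non-abelian free subgroups \cite{OS}. Infinite girth has also been established for non-elementary convergence groups \cite{Yamagata}, for acylindrically hyperbolic groups \cite{HO}, and for large groups and many groups acting on cube complexes \cite{ABGM}. For subgroups of $\Out(F_n)$, the alternative was known in the presence of a fully irreducible element; see \cite[\S1]{Nakamura}. Our first result covers all finitely generated subgroups, and many other automorphism groups as well.

\begin{thm} \label{girth-alt}
Let $G$ be a right-angled Artin group or a toral relatively hyperbolic group, and let $\Gamma$ be a finitely generated subgroup of $\Out(G)$ or $\Aut(G)$. Then exactly one of the following holds:
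\begin{itemize}
\item $\Gamma$ is virtually solvable;
\item $\Gamma$ is a non-cyclic group with infinite girth.
\end{itemize}
For $G=F_n$, the group $\Gamma$ is virtually abelian in the first case.
\end{thm}

Tits alternatives for such groups are proved by passing repeatedly to subgroups of finite index and to kernels of homomorphisms. A free subgroup found in this way is still a subgroup of $\Gamma$, but girth is a property of the generating sets of $\Gamma$ itself. Nakamura identified the passage to finite index as a main difficulty already for mapping class groups. The following criterion allows both operations. A subgroup is \emph{commensurated} if it is commensurable with each of its conjugates, so normal subgroups and subgroups of finite index are commensurated.

\begin{thm} \label{criterion}
Let $\Gamma$ be a group generated by $d$ elements, and let $N$ be a commensurated subgroup. Suppose that $N$ acts non-elementarily on a hyperbolic space, or that $N$ has a linear representation whose image is not virtually solvable. Then $\Gamma$ has generating sets with $d+2$ elements and arbitrarily large girth.
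\end{thm}

The subgroup $N$ need not be finitely generated. Its action need not be proper in any sense, and need not extend to $\Gamma$. For instance, a finitely generated group with a non-abelian free \emph{normal} subgroup has infinite girth. The closest earlier result is \cite[Theorem~5.3]{ABGM}, which treats linear representations of subgroups of finite index.

One would like to assume only that $N$ has finite index, is not cyclic, and has infinite girth. Whether this suffices is the \emph{finite index problem}. It goes back to \cite{Akhmedov}, is discussed in \cite[\S1, \S2]{Nakamura}, where a negative answer is suspected, and is left open in \cite{ABGM}. We settle it.

\begin{thm} \label{counterexample}
There is a torsion-free $2$-generated group of finite girth with a non-cyclic subgroup of index two that has infinite girth. The subgroup has $3$-element generating sets of arbitrarily large girth.
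\end{thm}

Our method also gives the other refinement of the Tits alternative for $\Out(F_n)$. Subgroups of $\Out(F_n)$ were proposed as a natural case to study in \cite{GelanderGlasner}, and special classes of them were treated in \cite{GarionGlasner}.

\begin{thm} \label{maximal}
A finitely generated subgroup of $\Out(F_n)$ has a maximal subgroup of infinite index if and only if it is not virtually abelian.
\end{thm}

\subsection{Outline}
In \S\ref{Criteria} we reduce infinite girth to the absence of certain \emph{alternating} identities with constants. In \S\ref{Elements} we rule out these identities and prove Theorem~\ref{criterion}. In \S\ref{Subgroups} we introduce a class of groups to which that theorem applies, and show that it is closed under extensions and behaves well for automorphisms of free products. Theorems~\ref{girth-alt} and \ref{maximal} are proved in \S\ref{Alternative}. The proof of Theorem~\ref{counterexample}, in \S\ref{Finite Index}, is independent of the other sections.

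\subsection{Conventions}
Hyperbolic spaces are geodesic, but need not be proper, and actions on them are isometric. An action is \emph{non-elementary} if there are two \emph{independent} loxodromic elements, that is, two with disjoint pairs of fixed points at infinity. Linear representations are finite-dimensional, over an arbitrary field. A \emph{simple algebraic group} is connected, non-trivial, simple and adjoint, and is identified with its points over an algebraically closed field. A \emph{toral relatively hyperbolic group} is a torsion-free group that is hyperbolic relative to finitely many finitely generated abelian subgroups; torsion-free hyperbolic groups are examples. The center of $G$ is denoted by $Z(G)$.

\section{Girth of Finitely Generated Groups}
\label{Criteria}

\begin{defn}
For a finite generating set $\calG$ of $\Gamma$, let $U(\Gamma,\calG)$ be the least length of a non-empty reduced word in $\calG^{\pm1}$ that is trivial in $\Gamma$, or $\infty$ if there is no such word. The \emph{girth} of $\Gamma$ is $U(\Gamma):=\sup_\calG U(\Gamma,\calG)$.
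\end{defn}

\subsection{A Criterion for Finite Girth}

A group that satisfies a law satisfies one in two variables, and we may substitute any two generators into it. This gives the easy half of every girth alternative.

\begin{prop}[\cite{Schleimer}] \label{law}
A finitely generated group that satisfies a law, in particular a virtually solvable one, is infinite cyclic or has finite girth.
\end{prop}

\subsection{A Criterion for Infinite Girth}

An \emph{alternating word} over $\Gamma$ is an expression
\begin{equation} \label{alt}
w(x,y)=g_0\, z_1^{m_1}\, g_1\, z_2^{m_2} \cdots z_s^{m_s}\, g_s ,
\end{equation}
where $s\geq1$, the $m_j$ are non-zero integers, and $z_1,\dots,z_s$ are the variables $x$ and $y$ taken alternately, starting with either one. The constants $g_j\in\Gamma$ are arbitrary and may be trivial.

The next proposition is an algebraic form of the ping-pong criteria of \cite{Akhmedov} and \cite{Nakamura}, and uses the same kind of generating sets. Its hypothesis is weaker than the absence of all mixed identities, which is used in \cite{HO}. For example, it is compatible with a non-trivial center and with commuting normal subgroups.

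\begin{prop} \label{igc}
Let $\Gamma=\langle\gamma_1,\dots,\gamma_d\rangle$. Suppose that, for every finite set $W$ of alternating words over $\Gamma$, there are $\sigma,\tau\in\Gamma$ with $w(\sigma,\tau)\neq1$ for all $w\in W$. Then $\Gamma$ has generating sets with $d+2$ elements and arbitrarily large girth.
\end{prop}

\begin{proof}
Fix $M\geq3$, and put $\xi_i=x^{iM}\gamma_i\,y^{iM}$ for $1\leq i\leq d$. We show that every non-empty reduced word $w$ of length less than $M$ in the letters $x,y,\xi_1,\dots,\xi_d$ expands to an alternating word. Write
\[
w=u_0\,\xi_{i_1}^{\varepsilon_1}\,u_1\cdots\xi_{i_r}^{\varepsilon_r}\,u_r ,
\]
where $\varepsilon_j=\pm1$ and the $u_j$ are reduced words in $x,y$. The case $r=0$ is clear. Otherwise, write $\xi_{i_j}^{\varepsilon_j}=\alpha_j\gamma_{i_j}^{\varepsilon_j}\beta_j$, where $(\alpha_j,\beta_j)$ is $(x^{i_jM},y^{i_jM})$ if $\varepsilon_j=1$ and $(y^{-i_jM},x^{-i_jM})$ if $\varepsilon_j=-1$. Put $\beta_0=\alpha_{r+1}=1$. Then
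\[
w=v_0\,\gamma_{i_1}^{\varepsilon_1}\,v_1\cdots\gamma_{i_r}^{\varepsilon_r}\,v_r ,
\]
where $v_j$ is the reduced form of $\beta_ju_j\alpha_{j+1}$.

We claim that $v_j$ is non-empty, that it begins with the variable of $\beta_j$ if $j\geq1$, and that it ends with the variable of $\alpha_{j+1}$ if $j<r$. Since $u_j$ has length less than $M$, this can fail only if $0<j<r$ and $\beta_j$, $u_j$, $\alpha_{j+1}$ are powers of one variable with total exponent zero. Reducing this exponent modulo $M$ shows that $u_j$ is empty. Then $i_j=i_{j+1}$ and $\varepsilon_j=-\varepsilon_{j+1}$, although $w$ is reduced. This proves the claim.

Each constant $\gamma_{i_j}^{\varepsilon_j}$ therefore stands between powers of different variables, so $w$ is alternating. Choose $\sigma,\tau$ for the finitely many words obtained in this way. The elements $\sigma$, $\tau$ and $\sigma^{iM}\gamma_i\tau^{iM}$ generate $\Gamma$ and satisfy no relation of length less than $M$.
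\end{proof}

\section{Elements of Ample Groups}
\label{Elements}

\begin{defn}
A group is \emph{ample} if it has a non-elementary action on a hyperbolic space, or a homomorphism with Zariski-dense image to a simple algebraic group.
\end{defn}

A subgroup of finite index in an ample group is ample, for the same action or homomorphism. A group that maps onto an ample group is also ample. Moreover, if a linear image of $N$ is not virtually solvable, then $N$ has an ample subgroup of finite index. Indeed, the identity component of the Zariski closure is not solvable, so it maps onto a simple algebraic group.

\subsection{Loxodromic Elements}

Let $X$ be a hyperbolic space; see \cite{DSU} for background in the non-proper case. We write $(p\,|\,q)_o$ for the Gromov product, and fix $\delta$ such that
\[
(p\,|\,r)_o\geq\min\{(p\,|\,q)_o,(q\,|\,r)_o\}-\delta \qquad (o\in X,\ p,q,r\in X\cup\partial X).
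\]
We use three standard facts.
\begin{itemize}
\item A loxodromic element $u$ has \emph{north-south dynamics} on $X\cup\partial X$. If $U^\pm$ are neighborhoods of its fixed points $u^\pm$, then $u^m$ maps the complement of $U^-$ into $U^+$ for all large $m$.
\item If $p_0,\dots,p_s\in X$ satisfy $(p_{j-1}\,|\,p_{j+1})_{p_j}\leq C$ and $d(p_{j-1},p_j)>2C+2\delta$ for all $j$, then
\begin{equation} \label{chain}
d(p_0,p_s)\geq\sum_{j=1}^s\big(d(p_{j-1},p_j)-2C-2\delta\big).
\end{equation}
\item (Neumann's lemma \cite{Neumann}.) If a group acts on a set without finite orbits, and $P,Q$ are finite subsets, then $fP\cap Q=\nil$ for some element $f$.
\end{itemize}

The first part of the next lemma is known; compare \cite{CU}, or use random walks \cite{MT}. We give a direct proof in the spirit of \cite{AMS}.

\begin{lem} \label{simultaneous}
Suppose that $\Sigma$ acts non-elementarily on each of the hyperbolic spaces $X_1,\dots,X_r$. Then some $\sigma\in\Sigma$ is loxodromic on every $X_i$. Given finite sets $Z_i\subset\partial X_i$, some conjugate of $\sigma$ has no fixed point in any $Z_i$.
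\end{lem}

\begin{proof}
Choose $o_i\in X_i$ and put $|g|_i=d(o_i,go_i)$. We first find a sequence $(g_k)$ with $|g_k|_i\to\infty$ for all $i$. By induction, suppose that this holds for $i<r$. If $|g_k|_r$ is unbounded, pass to a subsequence. Otherwise $|g_k|_r\leq C$ for all $k$. Given $R$, choose $h$ with $|h|_r>R+C$; then $|g_kh|_i>R$ for all $i$ when $k$ is large. Letting $R$ grow gives the sequence.

Fix a non-principal ultrafilter $\omega$. Let $B_i$ be the set of sequences $(p_k)$ in $X_i$ with $d(o_i,p_k)\to\infty$, modulo the equivalence relation $\lim_\omega(p_k\,|\,q_k)_{o_i}=\infty$. The group $\Sigma$ acts on $B_i$, and we claim that it has no finite orbit. Take a sequence $(p_k)$ and two independent loxodromic elements. For one of them, say $u$, both products $(p_k\,|\,u^\pm)_{o_i}$ are at most some constant $K$ for $\omega$-almost all $k$. For all large $m$, north-south dynamics gives $(u^mp_k\,|\,u^+)_{o_i}>K+2\delta$ for these $k$, and hence $(p_k\,|\,u^mp_k)_{o_i}\leq K+\delta$. Thus no large power of $u$ fixes the class of $(p_k)$, which proves the claim.

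Neumann's lemma, applied to $\bigsqcup_iB_i$, gives $f\in\Sigma$ such that $(fg_ko_i)$ and $(g_k^{-1}o_i)$ are inequivalent for every $i$. Put $\sigma_k=fg_k$. Since $d(\sigma_k^{-1}o_i,g_k^{-1}o_i)=|f|_i$, the products $(\sigma_ko_i\,|\,\sigma_k^{-1}o_i)_{o_i}$ have finite $\omega$-limits, whereas $|\sigma_k|_i\to\infty$. Applying \eqref{chain} to the points $\sigma_k^jo_i$, we see that $\sigma_k$ is loxodromic on every $X_i$ for $\omega$-almost all $k$.

Finally, a non-elementary action has no finite orbit at infinity. The second assertion thus follows from Neumann's lemma applied to $\bigsqcup_i\partial X_i$.
\end{proof}

\subsection{Alternating Words}

Moving the constants in \eqref{alt} to the right turns an alternating word into a product of conjugates of the two variables. Each conjugation gives a different action of a subgroup of $N$. We do not need to know how these actions are related to one another, because neighboring factors always involve different variables.

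\begin{prop} \label{key}
Let $N$ be an ample commensurated subgroup of a group $\Gamma$, and let $W$ be a finite set of alternating words over $\Gamma$. Then there are $\sigma,\tau\in N$ with $w(\sigma,\tau)\neq1$ for all $w\in W$.
\end{prop}

\begin{proof}
For $w$ as in \eqref{alt}, put $h_j=g_0\cdots g_{j-1}$ and $c=g_0\cdots g_s$, so that
\begin{equation} \label{conj}
w=(h_1z_1h_1^{-1})^{m_1}\cdots(h_sz_sh_s^{-1})^{m_s}\,c .
\end{equation}
Let $H$ be the finite set consisting of $1$ and the elements $h_j$ for all $w\in W$. Put
\[
\Sigma=\bigcap_{h\in H}h^{-1}Nh,\qquad \alpha_h:\Sigma\to N,\quad \alpha_h(g)=hgh^{-1}.
\]
Since $N$ is commensurated, each $\alpha_h(\Sigma)$ has finite index in $N$. We will choose $\sigma,\tau\in\Sigma$. If $c\notin N$, then $w(\sigma,\tau)\neq1$ automatically, so we may assume that $c\in N$ for every $w\in W$.

\smallskip
\emph{Case 1: $N$ acts non-elementarily on a hyperbolic space $X$.}
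Each $\alpha_h$ defines a non-elementary action of $\Sigma$ on $X$. By Lemma~\ref{simultaneous}, there is $\sigma\in\Sigma$ such that every $\alpha_h(\sigma)$ is loxodromic. Let $Z\subset\partial X$ be the finite set of all their fixed points. By the same lemma, $\sigma$ has a conjugate $\tau\in\Sigma$ such that no $\alpha_h(\tau)$ fixes a point of $Z$. By \eqref{conj},
\[
w(\sigma^k,\tau^k)=a_1^{km_1}\cdots a_s^{km_s}\,c ,
\]
where the $a_j$ are loxodromic elements that do not depend on $k$, and $a_j$ is independent of $a_{j+1}$.

Fix $o\in X$ and put $p_j=a_1^{km_1}\cdots a_j^{km_j}o$. As $k\to\infty$, the distances $d(p_{j-1},p_j)$ tend to infinity, while
\[
(p_{j-1}\,|\,p_{j+1})_{p_j}=\big(a_j^{-km_j}o\,\big|\,a_{j+1}^{km_{j+1}}o\big)_o
\]
stays bounded. By \eqref{chain}, $d(o,p_s)\to\infty$. Hence $w(\sigma^k,\tau^k)\neq1$ for all $w\in W$ once $k$ is large.

\smallskip
\emph{Case 2: $\rho:N\to\bfG$ has Zariski-dense image in a simple algebraic group over $\Bbbk$.}
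Let $\bfL\leq\bfG^H$ be the Zariski closure of the image of $\Sigma$ under $(\rho\circ\alpha_h)_{h\in H}$, and let $\pi_h:\bfL\to\bfG$ be the projections. Each $\rho\circ\alpha_h$ has dense image, so $\pi_h(\bfL^\circ)=\bfG$. The conditions
\begin{equation} \label{open}
\pi_{h_1}(z_1)^{m_1}\cdots\pi_{h_s}(z_s)^{m_s}\rho(c)\neq1 \qquad (w\in W)
\end{equation}
define an open set of pairs $(x,y)\in\bfL\times\bfL$. The image of $\Sigma\times\Sigma$ is dense, so it suffices to show that this open set is non-empty. We use a leading-term argument of the kind found in \cite{Tits} and \cite{Tomanov}.

Let $\bfT$ be a maximal torus of $\bfL^\circ$. Each $\pi_h(\bfT)$ is a maximal torus of $\bfG$ \cite[\S11.14]{Borel}, and its roots pull back to non-trivial characters of $\bfT$. Choose a cocharacter $\lambda$ of $\bfT$ that pairs non-trivially with all these characters. Then every $\pi_h\circ\lambda$ is regular.

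Fix a non-trivial irreducible rational representation $V$ of $\bfG$. For a regular cocharacter, the space of largest weight in $V$ is a line. That weight is positive, since $\dim V>1$ and the weights sum to zero. Thus, on $V$,
\[
\pi_h(\lambda(t))^{\pm1}=t^{e_h^\pm}P_h^\pm+(\text{terms of lower degree in }t),
\]
where $e_h^\pm>0$ and $P_h^\pm$ is a projection of rank one.

For $u\in\bfL^\circ$, put $Q_h^\pm=\pi_h(u)P_h^\pm\pi_h(u)^{-1}$. Since $V$ is irreducible and $\pi_{h'}(\bfL^\circ)=\bfG$, each of the conditions
\[
P_h^{\varepsilon}Q_{h'}^{\varepsilon'}\neq0,\qquad Q_{h'}^{\varepsilon'}P_h^{\varepsilon}\neq0 \qquad (h,h'\in H,\ \varepsilon,\varepsilon'=\pm)
\]
holds on a non-empty open subset of the irreducible variety $\bfL^\circ$. Choose $u$ satisfying all of them, and take $x=\lambda(t)$ and $y=u\lambda(t)u^{-1}$.

The left side of \eqref{open} now acts on $V$ as a Laurent polynomial in $t$. Multiplying the leading terms of its factors gives $t^eR_1\cdots R_s\rho(c)$, where $e>0$ and the $R_j$ are alternately among the $P_h^\pm$ and the $Q_h^\pm$. A product of rank-one operators is non-zero when all products of two consecutive factors are non-zero. So the Laurent polynomial is not constant, and \eqref{open} holds for all but finitely many $t\in\Bbbk^\times$.
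\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
After passing to a subgroup of finite index, which is still commensurated, we may assume that $N$ is ample. Now apply Propositions~\ref{key} and \ref{igc}.
\end{proof}

\section{Subgroups of Outer Automorphism Groups}
\label{Subgroups}

\subsection{A Class Closed under Extensions}

\begin{defn}
Let $\calA$ be the class of groups in which every subgroup $K$ either is virtually solvable or has an ample normal subgroup $M$ such that $K/M$ satisfies a law.
\end{defn}

The class $\calA$ is closed under taking subgroups, and it contains all virtually solvable groups and all linear groups. The condition on $K/M$ allows us to replace $M$ by a characteristic subgroup, by means of the next lemma.

\begin{lem} \label{verbal}
If $M$ is ample, $M'\lhd M$, and $M/M'$ satisfies a law, then $M'$ is ample.
\end{lem}

\begin{proof}
Suppose that $M$ acts non-elementarily on a hyperbolic space. Then it contains a free subgroup $S$ of rank two whose orbit maps are quasi-isometric embeddings. The normal subgroup $S\cap M'$ of $S$ is non-trivial, because $S$ satisfies no law. So it contains two non-commuting elements, and these are independent loxodromic elements.

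Suppose instead that $\rho:M\to\bfG$ has Zariski-dense image. The closure of $\rho(M')$ is normal in $\bfG$, so it is $\bfG$ or trivial. If it were trivial, $\rho(M)$ would satisfy a law in two variables. Such a law is an alternating word, and this contradicts Proposition~\ref{key} for $\Gamma=N=\rho(M)$.
\end{proof}

\begin{prop} \label{extension}
If $A\lhd G$ and both $A$ and $G/A$ belong to $\calA$, then $G\in\calA$. In particular, $\calA$ is closed under finite direct products and under passing to overgroups of finite index.
\end{prop}

\begin{proof}
Let $K\leq G$, and put $K_0=K\cap A$. If $K/K_0$ is not virtually solvable, it has an ample normal subgroup whose quotient satisfies a law, and we take the preimage of that subgroup in $K$. So assume that $K/K_0$ is virtually solvable. If $K_0$ is virtually solvable too, then so is $K$.

Otherwise, there is an ample $M\lhd K_0$ such that $K_0/M$ satisfies a law $v$. The verbal subgroup $v(K_0)$ lies in $M$, and is ample by Lemma~\ref{verbal}. It is characteristic in $K_0$, hence normal in $K$. The quotient $K/v(K_0)$ is an extension of one group satisfying a law by another, so it satisfies a law.
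\end{proof}

\subsection{Free Products and Arational Trees}
\label{Arational}

Let $G=G_1*\cdots*G_k*F_m$, where the $G_i$ are non-trivial countable groups, and let $\calF$ be the set of conjugacy classes of the $G_i$. A subgroup is \emph{peripheral} if it is conjugate into some $G_i$. Let $\Out(G,\calF)$ be the group of outer automorphisms that fix each class in $\calF$. Let $\Out(G,\Ft)$ be the kernel of the natural homomorphism $\Out(G,\calF)\to\prod_i\Out(G_i)$.

A \emph{proper free factor} is a non-peripheral vertex stabilizer of a non-trivial minimal splitting of $G$ with trivial edge groups in which all the $G_i$ are elliptic. The pair $(G,\calF)$ is \emph{non-sporadic} if $k+m\geq3$ or $(k,m)=(0,2)$.

In the non-sporadic case, we use the following facts about the relative free factor graph and about \emph{arational trees}, which are certain minimal isometric actions of $G$ on $\R$-trees.

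\begin{itemize}
\item[(F1)] The group $\Out(G,\calF)$ acts on a hyperbolic graph $\mathrm{FF}$. A subgroup whose action on $\mathrm{FF}$ is not non-elementary virtually fixes the conjugacy class of a proper free factor or the homothety class of an arational tree.
\item[(F2)] An arational tree has trivial arc stabilizers and finitely many orbits of directions at branch points \cite[\S4]{HorbezBoundary}. Each point stabilizer is cyclic or conjugate to some $G_i$ \cite[\S11]{GHLam}.
\end{itemize}

Fact (F1) is due to Guirardel and Horbez \cite{GH}; compare \cite{HorbezTits}. In more detail, such a subgroup has a finite orbit in $\partial\mathrm{FF}$ or has bounded orbits in $\mathrm{FF}$. When it has no finite orbit in $\partial\mathrm{FF}$, it virtually fixes the class of a proper free factor \cite[\S5]{GH}. A point of $\partial\mathrm{FF}$ is an equivalence class of arational trees \cite[Theorem~3]{GH}. Projectively, this class is a finite-dimensional simplex \cite[\S13]{GHLam}, and its stabilizer permutes the vertices.

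The next lemma is a variant of Guirardel and Levitt's analysis of tree stabilizers, as used in \cite{HorbezTits} and \cite{GH}.

\begin{lem} \label{tree}
Suppose that $(G,\calF)$ is non-sporadic and that $G_i/Z(G_i)\in\calA$ for all $i$. Then the stabilizer $H$ in $\Out(G,\Ft)$ of the homothety class of an arational tree $T$ belongs to $\calA$.
\end{lem}

\begin{proof}
We construct subgroups $H\rhd H_1\rhd H_2\rhd H_3\rhd H_4=1$ with successive quotients in $\calA$, and apply Proposition~\ref{extension}.

Let $H_1$ be the kernel of the scaling homomorphism $H\to\R_{>0}$. Each automorphism $\Phi$ that represents an element of $H_1$ determines a unique isometry $f_\Phi$ of $T$ with $f_\Phi(gp)=\Phi(g)f_\Phi(p)$. So the preimage of $H_1$ in $\Aut(G)$ acts on $T$, extending the action of $G$. Let $H_2\lhd H_1$ be the finite-index subgroup that preserves every $G$-orbit of directions at branch points.

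An isometry that fixes a direction fixes an initial arc in that direction. Directions therefore have trivial stabilizers in $G$. Hence, for each direction $\eta$ at a branch point, every $\phi\in H_2$ has a unique representative $\Phi_\eta$ that fixes $\eta$, and $\phi\mapsto\Phi_\eta$ is a homomorphism. Choose one point $v$ in each orbit of branch points and, at each chosen $v$, one direction in each $G_v$-orbit. There are finitely many chosen directions.

If $\eta$ is a chosen direction at $v$, then $\Phi_\eta$ preserves $G_v$, and we get a homomorphism $H_2\to\Aut(G_v)$. Its image is finite if $G_v$ is cyclic. If $G_v$ is conjugate to $G_i$, then $\Phi_\eta$ acts on $G_v$ as conjugation by an element of $G$. That element normalizes $G_v$ and so lies in it. Thus the image embeds in $G_i/Z(G_i)$. Let $H_3$ be the intersection of the kernels of these homomorphisms; then $H_2/H_3\in\calA$.

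For $\phi\in H_3$ and chosen directions $\eta,\eta'$ at the same point $v$, we have $\Phi_{\eta'}=\ad(z)\circ\Phi_\eta$ for a unique $z\in G$. This element fixes $v$ and centralizes $G_v$, so $z\in Z(G_v)$. Since $\Phi_\eta$ is the identity on $G_v$, the map $\phi\mapsto z$ is a homomorphism. Let $H_4$ be the intersection of the kernels of these maps; then $H_3/H_4$ is abelian.

Let $\phi\in H_4$. For a chosen direction $\eta$ at $v$, the isometry $f_{\Phi_\eta}$ fixes all chosen directions at $v$ and commutes with $G_v$. So it fixes every direction at $v$. Conjugating by elements of $G$, we see that any representative of $\phi$ that fixes one direction at a branch point fixes all directions at that point. The same is obviously true at a point with at most two directions.

Now fix $\Phi=\Phi_\eta$. The fixed set $Y$ of $f_\Phi$ is a closed subtree that contains an arc. At each point of $Y$, the isometry fixes a direction pointing into $Y$, and hence fixes all directions. If some $q\in T$ lay outside $Y$, then $f_\Phi$ would fix an initial part of the shortest arc from $Y$ to $q$, which is absurd. So $f_\Phi$ is the identity. Since $G$ acts faithfully on $T$, it follows that $\Phi$ is the identity. Thus $H_4=1$.
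\end{proof}

\subsection{Automorphisms of Free Products}

The following induction is modeled on Horbez's proof of the Tits alternative \cite{HorbezTits}. Proposition~\ref{extension} is what allows us to use it for girth.

\begin{thm} \label{free product}
If $G_i$ and $G_i/Z(G_i)$ belong to $\calA$ for all $i$, then $G$ and $\Out(G,\Ft)$ belong to $\calA$.
\end{thm}

\begin{proof}
The kernel of $G\to\prod_iG_i$ is a countable free group by the Kurosh theorem, and is therefore linear. So $G\in\calA$.

For $\Out(G,\Ft)$, we induct on $k+2m$. The group is finite if $k+m\leq1$. For $(k,m)=(2,0)$, it is $G_1/Z(G_1)\times G_2/Z(G_2)$. For $(k,m)=(1,1)$, it has a subgroup of index two isomorphic to $(G_1\times G_1)/Z(G_1)$, with the center embedded diagonally; see \cite{Levitt}. The latter group has a normal subgroup $G_1$ with quotient $G_1/Z(G_1)$. All these groups belong to $\calA$, so we may assume that $(G,\calF)$ is non-sporadic.

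We first show that the stabilizer in $\Out(G,\Ft)$ of the conjugacy class of a proper free factor $A$ belongs to $\calA$. The group $A$ is a free product of conjugates of $k_A$ of the groups $G_i$ and a free group of rank $m_A$, where
\[
2\leq k_A+2m_A<k+2m .
\]
Let $\calF_A$ be the resulting system of factors of $A$. Let $\calF'$ be the system for $G$ obtained by replacing these $k_A$ classes with the class of $A$. Its complexity is $k+2m-(k_A+2m_A)+1$, which is less than $k+2m$.

Since $A$ is malnormal, restriction defines a homomorphism from the stabilizer to $\Out(A,\calF_A^{(t)})$. Its kernel lies in $\Out(G,\calF'^{(t)})$. We have $A\in\calA$, and $A/Z(A)$ is trivial or equal to $A$. So the induction hypothesis applies to both groups, and the stabilizer belongs to $\calA$.

Now let $K\leq\Out(G,\Ft)$. If $K$ acts non-elementarily on $\mathrm{FF}$, it is ample. Otherwise, by (F1), Lemma~\ref{tree} and the preceding paragraph, a subgroup of finite index in $K$ belongs to $\calA$. Hence $K\in\calA$.
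\end{proof}

\begin{coro} \label{grushko}
Let $G$ be finitely generated, with Grushko decomposition $G_1*\cdots*G_k*F_m$. If $G_i$, $G_i/Z(G_i)$ and $\Out(G_i)$ belong to $\calA$ for all $i$, then $\Out(G)$ and $\Aut(G)$ belong to $\calA$. In particular, $\Out(F_n)\in\calA$.
\end{coro}

\begin{proof}
The subgroup $\Out(G,\calF)$ has finite index in $\Out(G)$, and it maps to $\prod_i\Out(G_i)$ with kernel $\Out(G,\Ft)$. So $\Out(G)\in\calA$. The group $G/Z(G)$ of inner automorphisms is trivial, or is $G_1/Z(G_1)$, or is $G$. In each case it belongs to $\calA$, and hence so does $\Aut(G)$.
\end{proof}

\section{Girth Alternative}
\label{Alternative}

\subsection{Girth of Subgroups}

We prove Theorem~\ref{girth-alt} in a form that is stable under extensions. It includes Theorem~\ref{known}.

\begin{thm} \label{general}
Suppose that a group has a finite subnormal series in which each factor embeds in one of the following:
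\begin{enumerate}
\item a linear group;
\item the mapping class group of a compact surface;
\item $\Out(G)$ or $\Aut(G)$, where $G$ is toral relatively hyperbolic;
\item $\Out(G)$ or $\Aut(G)$, where $G$ is a right-angled Artin group.
\end{enumerate}
Then each subgroup $\Gamma$ generated by $d$ elements is virtually solvable or has generating sets with $d+2$ elements and arbitrarily large girth.
\end{thm}

\begin{proof}
It suffices to show that the groups in (1)--(4) belong to $\calA$. Indeed, $\Gamma\in\calA$ then follows from Proposition~\ref{extension}. So $\Gamma$ is virtually solvable or has an ample normal subgroup, and in the second case Propositions~\ref{key} and \ref{igc} apply. We have already dealt with (1).

(2) Mapping classes are taken here up to isotopies that may move the boundary. By Proposition~\ref{extension}, we may assume that the surface is connected. We may also assume that its Euler characteristic is negative, since otherwise the group is finite or linear. If the boundary is non-empty, the group embeds in some $\Out(F_n)$, and Corollary~\ref{grushko} applies.

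If the surface is closed and orientable, each subgroup is virtually cyclic, contains two independent pseudo-Anosov elements, or virtually fixes an essential curve \cite{Ivanov}. In the second case it acts non-elementarily on the curve graph, which is hyperbolic \cite{MM}. The stabilizer of a curve maps, with cyclic kernel, to the mapping class group of the surface cut along that curve. So it belongs to $\calA$. Finally, the mapping class group of a closed non-orientable surface embeds in that of its orientation cover \cite{BC}.

(3) Each factor $G_i$ in the Grushko decomposition is one-ended and toral relatively hyperbolic. Every non-abelian subgroup of $G_i$ acts non-elementarily on the associated hyperbolic space, so $G_i\in\calA$. The group $G_i$ is abelian or centerless, so $G_i/Z(G_i)\in\calA$.

By \cite[Theorem~1.4]{GL}, a subgroup of finite index in $\Out(G_i)$ maps, with abelian kernel, to a finite product of mapping class groups of compact surfaces and groups $\GL_r(\Z)$. Hence $\Out(G_i)\in\calA$, and Corollary~\ref{grushko} applies.

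(4) A right-angled Artin group is linear, and its quotient by its center is again a right-angled Artin group. So it is enough to treat $\Out(G)$, and we induct on the number of vertices of the defining graph. The case of one vertex is clear. If the graph is disconnected, the Grushko factors $G_i$ are defined by its components with at least two vertices, and Corollary~\ref{grushko} applies.

If the graph is connected, we use \cite[\S4]{CV}. A subgroup of finite index in $\Out(G)$ maps, with abelian kernel, to a finite product of groups $\GL_r(\Z)$ and outer automorphism groups of right-angled Artin groups with fewer vertices. Hence $\Out(G)\in\calA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{girth-alt}]
Theorem~\ref{general} shows that one of the alternatives holds, and Proposition~\ref{law} shows that they exclude each other. Virtually solvable subgroups of $\Out(F_n)$ are virtually abelian by Theorem~\ref{tits}, and $\Aut(F_n)$ embeds in $\Out(F_{n+1})$.
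\end{proof}

\subsection{Maximal Subgroups}

Following \cite{MS}, we obtain maximal subgroups from a free subgroup that meets every coset of every normal subgroup of finite index. The space used for ping-pong is a disjoint union of boundaries, analogous to the union of spaces of laminations used in \cite{Ivanov} and \cite{Nakamura}.

\begin{prop} \label{dense}
Let $\Gamma$ be finitely generated, and suppose that a subgroup $N$ of finite index acts non-elementarily on a hyperbolic space $X$. Then $\Gamma$ has a profinitely dense free subgroup of infinite rank, and a maximal subgroup of infinite index.
\end{prop}

\begin{proof}
We may assume that $N$ is normal. The group $\Gamma$ acts by homeomorphisms on $B=\Gamma\times_N\partial X$, which is a finite disjoint union of copies of $\partial X$. The subgroup $N$ preserves each copy, and acts on it through the given action twisted by an automorphism.

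By Lemma~\ref{simultaneous}, there are $\sigma,\tau\in N$ that are loxodromic for all these actions and have disjoint fixed sets in $B$. Each of them has north-south dynamics on $B$, with finite attracting and repelling sets.

Choose disjoint open neighborhoods $U$ of $\Fix(\tau)$ and $V^\pm$ of the attracting and repelling sets of $\sigma$. After replacing $\sigma$ by a power, we have $\sigma(B-V^-)\subset V^+$. The sets $U_j=\sigma^jU$, for $j\geq0$, are then pairwise disjoint. The element $\tau_j=\sigma^j\tau\sigma^{-j}$ has its fixed set in $U_j$.

List all cosets of normal subgroups of finite index as $g_jM_j$, $j\geq1$. Inductively choose positive integers $p(j),q(j)$, all distinct, such that
\[
g_j\Fix(\tau_{q(j)})\cap\Fix(\tau_{p(j)})=\nil .
\]
This is possible because, once $q(j)$ is chosen, only finitely many values of $p(j)$ are excluded. If $k_j$ is a sufficiently large multiple of $[\Gamma:M_j]$, then
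\[
\delta_j=\tau_{p(j)}^{k_j}\,g_j\,\tau_{q(j)}^{k_j}\in g_jM_j
\]
maps $B-U_{q(j)}$ into $U_{p(j)}$. Hence $\delta_j^{-1}$ maps $B-U_{p(j)}$ into $U_{q(j)}$. Every non-empty reduced word in the $\delta_j$ therefore moves the points of $U_0$ out of $U_0$. So the $\delta_j$ freely generate a profinitely dense subgroup.

This subgroup is proper, since it is not finitely generated. As $\Gamma$ is finitely generated, it lies in a maximal subgroup. That maximal subgroup is proper and profinitely dense, so it has infinite index.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maximal}]
It is classical that maximal subgroups of finitely generated virtually abelian groups have finite index. Let $\Gamma\leq\Out(F_n)$ be finitely generated and not virtually abelian. By Proposition~\ref{dense}, it suffices to find a subgroup of finite index with a non-elementary action on a hyperbolic space. We induct on $n$. For $n\leq2$, the group is virtually free.

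Let $\Gamma_0$ be the kernel of the action of $\Gamma$ on $H_1(F_n;\Z/3\Z)$. Suppose that $\Gamma_0$ fixes the conjugacy class of a proper free factor $A$, and that its image in $\Out(A)$ is not virtually abelian. Then we pull back an action given by the induction hypothesis.

Otherwise, $\Gamma_0$ has \emph{virtually abelian restrictions} in the sense of Handel and Mosher. Their Theorems~B and C in \cite{HM} treat the cases where the elements of $\Gamma_0$ have, in total, infinitely many and finitely many attracting laminations. In both cases they give a non-elementary action on a hyperbolic space of a subgroup of finite index in $\Gamma_0$.
\end{proof}

\section{The Finite Index Problem}
\label{Finite Index}

\subsection{Partial Burnside Presentations}

Let $F$ be the free group on $a,b$, and let $n$ be odd. We recall the graded presentations of \cite[\S25]{Olshanskii}, in the special case where all relators are $n$-th powers.

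Put $G(0)=F$. Given $G(i-1)$, choose a maximal set $\mathcal X_i$ of words of length $i$ such that, in $G(i-1)$,
\begin{itemize}
\item no word of $\mathcal X_i$ is conjugate to a power of a shorter word, and
\item no word of $\mathcal X_i$ is conjugate to another one or to the inverse of another one.
\end{itemize}
Choose an arbitrary subset $\mathcal Y_i\subset\mathcal X_i$, and obtain $G(i)$ from $G(i-1)$ by adding the relations $A^n=1$ for $A\in\mathcal Y_i$. Let $G=F/R$ be the group defined by all these relations.

\begin{thm}[{\cite[Theorem~22.2 and \S\S25--26]{Olshanskii}}] \label{olshanskii}
The following holds for every sufficiently large odd $n$, whatever choices are made above. If a non-empty cyclically reduced word $W$ is trivial in $G$, then some cyclic permutation of $W$ has a subword $B^2$, where $B$ is a cyclic permutation of $A^{\pm1}$ for some $A\in\bigcup_i\mathcal Y_i$.
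\end{thm}

Indeed, the cited results show that a reduced diagram for $W$ has a cell with a contiguity subdiagram of rank $0$ and degree at least $\epsilon$ to the boundary, where $\epsilon n>2$. Thus $W$ and some relator $A^{\pm n}$ share a cyclic subword of length at least $\epsilon n|A|$. The same deduction is made in \cite[\S6]{GGO}.

\subsection{The Construction}

Olshanskii and Sapir \cite{OS} observed that a group of \cite[Theorem~39.4]{Olshanskii}, in which all elements outside a proper normal subgroup have bounded order, has finite girth and contains non-abelian free subgroups. We use the same mechanism with a different set of torsion elements. We choose it so that every generating set of the group has a commutator in this set, whereas suitable generating sets of a subgroup of index two have no short word in it.

Consider the group
\[
Q=\langle c,t\mid c^3=1,\ tct^{-1}=c^{-1}\rangle\cong\Z/3\Z\rtimes\Z
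\]
and the homomorphism $\pi:F\to Q$ with $\pi(a)=c$ and $\pi(b)=t$. The set
\[
\Omega=\pi^{-1}\big(\{c,c^{-1}\}\big)
\]
is invariant under conjugation and inversion. Fix an odd multiple $n$ of $3$ for which Theorem~\ref{olshanskii} holds, and construct $G=F/R$ with $\mathcal Y_i=\mathcal X_i\cap\Omega$ for all $i$. Since $3$ divides $n$, the homomorphism $\pi$ factors through $G$.

Let $E<F$ be the subgroup of words with even exponent sum in $b$. It has index two, contains $R$, and is free on $b^2$, $a$, $bab^{-1}$.

\begin{prop} \label{pair}
Every generating set of $G$ contains elements $s,s'$ with $[s,s']^n=1$ and $[\pi(s),\pi(s')]\neq1$. On the other hand, for every $p\geq2$, the elements
\[
x=b^2,\qquad y_1=x^p\,a,\qquad y_2=x^{p^2}\,bab^{-1}
\]
generate $E/R$ and satisfy no relation of length less than $p$.
\end{prop}

\begin{proof}
We begin with the first assertion.

\begin{claim} \label{torsion}
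If $g\in G$ and $\pi(g)=c^{\pm1}$, then $g^n=1$.
\end{claim}

Let $A$ be a shortest word such that $g$ is conjugate in $G$ to a power of $A$, and let $i$ be its length. Then $A$ is not conjugate in $G(i-1)$ to a power of a shorter word. By the maximality of $\mathcal X_i$, we may assume that $A\in\mathcal X_i$. A power of $\pi(A)$ equals $c^{\pm1}$, and $Q/\langle c\rangle$ is torsion-free, so $\pi(A)=c^{\pm1}$. Hence $A\in\mathcal Y_i$ and $A^n=1$. This proves Claim~\ref{torsion}.

Since $Q$ is not abelian, every generating set of $G$ has two elements $s,s'$ whose images in $Q$ do not commute. The commutator subgroup of $Q$ is $\langle c\rangle$, so $[s,s']^n=1$ by Claim~\ref{torsion}.

For the second assertion, note that $x,y_1,y_2$ is a basis of $E$. Let $w$ be a non-empty cyclically reduced word of length less than $p$ in this basis. Substitute
\[
x=b^2,\qquad y_1=b^{2p}a,\qquad y_2=b^{2p^2+1}ab^{-1},
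\]
and reduce cyclically to obtain a non-empty cyclic word $W$ in $a,b$. Each letter $y_i^{\pm1}$ of $w$ contributes one letter $a^{\pm1}$, with the same sign.

\begin{claim} \label{survive}
None of these letters $a^{\pm1}$ cancels. Two of them come from letters with the same index $i$ if and only if the exponent sum in $b$ between them is even.
\end{claim}

The second statement holds because $a$ is flanked by even powers of $b$ in $y_1$ and by odd powers in $y_2$, while $x$, $y_1$ and $y_2$ all have even exponent sum in $b$. For the first statement, consider two cyclically consecutive letters $a^{\pm1}$ of opposite signs. If their indices differ, they are separated by an odd power of $b$. Otherwise they come from a cyclic subword $y_i^{\varepsilon}x^jy_i^{-\varepsilon}$ of $w$, where $j\neq0$, and they are separated by $b^{2j}$. This proves Claim~\ref{survive}.

\begin{claim} \label{square}
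No cyclic permutation of $W$ has a subword $B^2$ with $B\in\Omega$.
\end{claim}

Suppose otherwise. The word $B$ contains a letter $a^{\varepsilon}$, since $\pi(B)\notin\langle t\rangle$. Mark one such letter in the first copy of $B$, and the corresponding letter in the second copy. The subword $B'$ that starts just after the first marked letter and ends with the second is a cyclic permutation of $B$. So $B'\in\Omega$, and its exponent sum in $b$ is zero.

By Claim~\ref{survive}, the marked letters come from two occurrences in $w$ of the same letter $y_i^\varepsilon=b^ra^\varepsilon b^{r'}$. Let $w'$ be the cyclic subword of $w$ that starts just after the first occurrence and ends with the second. Then $B'=b^{r'}w'b^{-r'}$ in $F$, so $w'\in\Omega$.

Let $e_0,e_1,e_2$ be the exponent sums of $x,y_1,y_2$ in $w'$. Each has absolute value less than $p$. Since $t^2$ is central in $Q$,
\[
\pi(w')=t^{2(e_0+pe_1+p^2e_2)}\,c^{\,e_1-e_2}.
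\]
As $w'\in\Omega$, we have $e_0+pe_1+p^2e_2=0$. This forces $e_0=0$, then $e_1=0$, and then $e_2=0$. Hence $\pi(w')=1$, which contradicts $w'\in\Omega$. This proves Claim~\ref{square}.

All words of $\bigcup_i\mathcal Y_i$ lie in $\Omega$, as do their inverses and cyclic permutations. By Claim~\ref{square} and Theorem~\ref{olshanskii}, $w\neq1$ in $G$.
\end{proof}

Thus $U(G)\leq4n$, while the subgroup $E/R$ of index two has infinite girth. It remains to remove the torsion.

\begin{proof}[Proof of Theorem~\ref{counterexample}]
Let $\Gamma=F/[R,R]$. Groups of this form are well known to be torsion-free; we recall the argument. Suppose that $g\in F$ and $g^j\in[R,R]$ with $j\neq0$, and put $D=\langle g\rangle R$. The group $D$ is free and $g^j\in[D,D]$, so $g\in[D,D]\leq R$. Since $R/[R,R]$ is torsion-free, $g\in[R,R]$.

The subgroup $E/[R,R]$ has index two in $\Gamma$ and maps onto $E/R$. By Proposition~\ref{pair}, its generators $x,y_1,y_2$ satisfy no relation of length less than $p$. So it is non-cyclic and has $3$-element generating sets of arbitrarily large girth.

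Now let $\calG$ be any finite generating set of $\Gamma$. By Proposition~\ref{pair}, there are distinct $s,s'\in\calG$ such that $u=[s,s']^n$ lies in the abelian normal subgroup $R/[R,R]$. Hence
\[
[u,\,sus^{-1}]=1 \quad\text{in } \Gamma .
\]
This word is non-trivial in the free group on $s,s'$, because maximal cyclic subgroups of a free group are malnormal. Its length is at most $16n+4$. Therefore $U(\Gamma)\leq16n+4$.
\end{proof}

\begin{rem}
Theorem~\ref{criterion} shows that no subgroup of finite index in $\Gamma$ acts non-elementarily on a hyperbolic space. We do not know whether there is a finitely presented or residually finite counterexample to the finite index problem.
\end{rem}

\end{document}
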